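\documentclass[11pt]{amsart}
\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{amssymb, mathtools, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Sparse rational approximations]{A gap theorem for sparse rational approximations to algebraic power series}
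\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christol's theorem implies that an algebraic power series over a finite field has either polylogarithmically many or polynomially many nonzero coefficients below $N$, and Albayrak and Bell found the Galois-theoretic meaning of the first alternative. We ask how many terms a rational function must have in order to agree with an algebraic series $F$ to order $N$. In any number of variables, and over any field of characteristic $p$, we show that the answer is bounded, polylogarithmic, of the form $\exp(\Theta(\sqrt{\log N}))$, or at least a power of $N$. The Galois group and the ramification of $F$ decide which case occurs. In particular, an algebraic series in one variable is a quotient of two power series with $N^{o(1)}$ nonzero coefficients below $N$, not assumed to be algebraic, if and only if it lies in a Galois $p$-extension of the field generated by the prime-to-$p$ roots of the variable. The main tool is an uncertainty principle for Cartier operators. We also extend the theorem of Albayrak and Bell to several variables and find the exact order of growth of the support of a sparse algebraic series.
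\end{abstract}

\subjclass[2020]{Primary: 11B85; Secondary: 11J61, 12F10, 13J05}
\keywords{Christol's theorem, algebraic power series, sparse polynomials, rational approximation, Cartier operators, Artin--Schreier extensions}

\maketitle

\section{Introduction}

Christol's theorem \cite{C, CKMR} states that a power series over a finite field of characteristic $p$ is algebraic precisely when a finite automaton can compute each coefficient from the base-$p$ digits of its index. It turns questions about the coefficients of algebraic series into questions about automata, and one would like to translate the answers back into the language of field extensions.

A basic example is the size of the support. Let $\pi_F(N)$ be the number of nonzero terms of $F$ of degree less than $N$. By a theorem of Cobham \cite{Cob}, an algebraic series over a finite field is either \emph{sparse}, meaning that $\pi_F(N)$ is bounded by a power of $\log N$, or satisfies $\pi_F(N)\ge N^c$ for some $c>0$ and all large $N$. Sparse automatic sets appear in the description of the zeros of linear recurrences in characteristic $p$ \cite{D}, in the isotrivial Mordell--Lang problem \cite{MS}, and in Kedlaya's work on the algebraic closure of $\Fp(t)$ \cite{K}. Albayrak and Bell \cite{AB} proved that sparseness amounts to three algebraic conditions: one on the Galois group, one on ramification, and one on integrality. Byszewski, Cornelissen and Tijsma \cite{BCT} went on to study the series that become sparse after multiplication by a rational function or a change of variable.

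The sparse/non-sparse dichotomy does not record which of the three conditions fails. Neither does approximation by rational functions of small degree, since every irrational algebraic series needs degree comparable to $N$ for agreement to order $N$ \cite{MW}. We show that the conditions do come apart when one approximates by rational functions and counts \emph{terms}. A new rate of growth then appears, one that is not attained by the support of any algebraic series.

Let $k$ be a field of characteristic $p>0$ and let $x=(x_1,\ldots,x_n)$. We write $|G|$ for the number of terms of a polynomial $G$. We write $\ord$ for the lowest total degree occurring in a power series, and extend it to quotients as a valuation. For $F\in k[[x]]$ we put
\[
\sigma_F(N)=\min\bigl\{|G|+|H| \colon G,H\in k[x],\ H\ne 0,\ \ord(F-G/H)\ge N\bigr\}.
\]
There is no restriction on the degrees of $G$ and $H$ and, as in the work of Fuchs and Zannier \cite{FZ}, they need not be coprime. For prescribed supports the conditions on $G$ and $H$ are linear, so $\sigma_F$ is unchanged when $k$ is enlarged. We therefore assume throughout that $k$ is algebraically closed.

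Let $K=k(x)$, let $R=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$, and let $K_1$ be obtained from $K$ by adjoining all $x_i^{1/e}$ with $p\nmid e$. In this setting the conditions of Albayrak and Bell on an algebraic series $F$ read as follows:
\begin{enumerate}
\item[(i)] the Galois closure of $K_1(F)$ over $K_1$ has $p$-power degree;
\item[(ii)] $K(F)$ is unramified over the torus, that is, the integral closure of $R$ in $K(F)$ is \'etale over $R$;
\item[(iii)] $F$ is integral over $R$.
\end{enumerate}
For $n=1$, condition (ii) allows ramification only above $0$ and $\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $F\in k[[x_1,\ldots,x_n]]$ be algebraic over $K$. Then, as $N\to\infty$, the following hold:
\begin{enumerate}
\item[(a)] if $F$ is rational, then $\sigma_F(N)$ is bounded;
\item[(b)] if $F$ is irrational and satisfies {\rm (i)} and {\rm (ii)}, then $\log N\ll\sigma_F(N)\ll(\log N)^{\beta}$ for some $\beta$;
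\item[(c)] if $F$ satisfies {\rm (i)} but not {\rm (ii)}, then $\log\sigma_F(N)\asymp\sqrt{\log N}$;
\item[(d)] if $F$ does not satisfy {\rm (i)}, then $\log\sigma_F(N)\asymp\log N$.
\end{enumerate}
\end{theorem}

Implied constants depend on $F$, and we do not determine their best values. Cases (b)--(d) all occur among familiar $2$-automatic sequences. The series $\sum t^{2^i}$ is in case (b). If $T$ is the Thue--Morse series, then $y=(1+t)T$ satisfies $y^2+y=t/(1+t)$, so $T$ is in case (c). The Baum--Sweet series, a root of $X^3+tX+1$, is in case (d).

Theorem \ref{thm:main} identifies the algebraic series that are quotients of \emph{arbitrary} series with small support.

\begin{corollary}\label{cor:quot}
Let $F\in k[[t]]$ be an algebraic series in one variable. Consider expressions $F=G/H$ with $G,H\in k[[t]]$, not necessarily algebraic.
\begin{enumerate}
\item[(a)] There is such an expression with $\pi_G(N)+\pi_H(N)=N^{o(1)}$ if and only if $F$ satisfies {\rm (i)}. One can then achieve $\pi_G(N)+\pi_H(N)=\exp(O(\sqrt{\log N}))$.
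\item[(b)] There is such an expression with $\pi_G(N)+\pi_H(N)=\exp(o(\sqrt{\log N}))$ if and only if $F$ satisfies {\rm (i)} and {\rm (ii)}. One can then take $H$ to be a polynomial and $G$ to be a sparse algebraic series.
\end{enumerate}
\end{corollary}

Thus the Thue--Morse series is a quotient of two series with $\exp(O(\sqrt{\log N}))$ terms below $N$. This is optimal up to the implied constant, and the two series are necessarily transcendental. Part (b) gives a new description of the class denoted $\widehat S$ in \cite{BCT}.

In the course of the proof we extend the theorem of Albayrak and Bell to any number of variables and any $k$, and we make it exact.

\begin{theorem}\label{thm:sparse}
Let $F\in k[[x_1,\ldots,x_n]]$ be nonzero and algebraic over $K$. If $F$ satisfies {\rm (i)}, {\rm (ii)} and {\rm (iii)}, then
\[
\pi_F(N)\asymp(\log N)^{\beta},
\]
where $\beta$ is the largest integer such that $(\gamma_1-1)\cdots(\gamma_\beta-1)F\ne0$ for some elements $\gamma_i$ of the absolute Galois group of $K_1$. Otherwise $\pi_F(N)\ge N^c$ for some $c>0$ and all large $N$.
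\end{theorem}

For $n=1$ and $k=\bar{\mathbb{F}}_p$, the equivalence of sparseness with (i)--(iii) is \cite[Theorem 1.1(b)]{AB}. The proof there uses the structure of sparse regular languages. That structure is not available for Theorem \ref{thm:main}, because the supports of $G$ and $H$ are arbitrary sets. Instead we count the residue classes modulo a power $q$ of $p$ that meet the support. This count makes sense for every separable algebraic function and is Galois invariant, and we in fact prove our results in that generality (Theorem \ref{thm:main2}). The central step is an uncertainty principle (Proposition \ref{prop:unc}): if $M$ is a matrix of algebraic functions attached to a Galois representation without invariant vectors, then a nonzero vector $h$ and its image $Mh$ cannot both occupy few classes.

This inequality has the shape of the one of Donoho and Stark \cite{DS}. Its proof is an induction on base-$p$ digits, a method used by Massey, Costello and Justesen \cite{MCJ} to bound the number of terms in multiples of $(t-1)^j$. The base of the induction is in the spirit of the theorem of Mend\`es France and van der Poorten \cite{MP} on $p$-adic powers of algebraic series. In characteristic zero, exact algebraic identities between polynomials with a bounded number of terms are studied in \cite{FZ, FMZ}.

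The paper is organized as follows. In \S\ref{sec:prelim} we recall Cartier operators and the field theory that we need. In \S\ref{sec:weights} we introduce weights and compare them with $\pi_F$ and $\sigma_F$. We prove Theorem \ref{thm:main} (d) in \S\ref{sec:d}, Theorems \ref{thm:sparse} and \ref{thm:main} (b) in \S\ref{sec:b}, and Theorem \ref{thm:main} (c) and Corollary \ref{cor:quot} in \S\ref{sec:c}; Theorem \ref{thm:main} (a) is immediate. In \S\ref{sec:forms} we deduce bounds for linear forms in several algebraic series.

\section{Preliminaries}\label{sec:prelim}

Throughout, the letters $q,q',q_0,q_1$ denote powers of $p$. For a matrix or vector $M$, we write $M^{(q)}$ for the result of raising each entry to the power $q$.

\subsection{Cartier operators}

Let $D_q=\{0,\ldots,q-1\}^n$. The monomials $x^a$ with $a\in D_q$ form a basis of $E$ over $E^q$ when $E$ is a separable algebraic extension of $K$, and also when $E$ is the fraction field of $k[[x]]$. The latter field is therefore separable over $K$, and we may fix a separable closure $\Ks$ of $K$ containing all algebraic power series. Every element $f$ of such a field $E$ has a unique expansion
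\[
f=\sum_{a\in D_q}x^a\,\lambda_{q,a}(f)^q,\qquad \lambda_{q,a}(f)\in E.
\]
The maps $\lambda_{q,a}$ are the \emph{Cartier operators}. They commute with $\Gal(\Ks/K)$, and they satisfy $\lambda_{q,a}(fg^q)=\lambda_{q,a}(f)g$ and $\lambda_{q',b}\circ\lambda_{q,a}=\lambda_{qq',a+qb}$. On a power series, $\lambda_{q,a}$ extracts the terms with exponent congruent to $a$ modulo $q$.

We extend the notation to all $a\in\Z^n$ by the rule $\lambda_{q,a+qb}(f)=x^{-b}\lambda_{q,a}(f)$. Then
\begin{equation}\label{eq:prod}
\lambda_{q,a}(fg)=\sum_{b\in D_q}\lambda_{q,a-b}(f)\,\lambda_{q,b}(g).
\end{equation}
We apply these operators to matrices entrywise, and \eqref{eq:prod} remains valid. If $F$ is a power series, then so is $\lambda_{q,a}(F)$ for every $a\in D_q-D_q$.

The next lemma is the finiteness statement behind Christol's theorem and its extensions \cite{CKMR, DL, H, SW}. We recall the proof, since we need it for elements that are not power series.

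\begin{lemma}\label{lem:finite}
For each $f\in\Ks$, the elements $\lambda_{q,a}(f)$, with $q$ arbitrary and $a\in D_q-D_q$, span a finite-dimensional $k$-vector space.
\end{lemma}

\begin{proof}
We may assume that $f\neq0$. Let $Y$ be a column whose entries form a $K$-basis of $K(f)$ containing $f$. By separability the entries of $Y^{(p)}$ also form a basis, so $QY=BY^{(p)}$ for a nonzero polynomial $Q$ and a polynomial matrix $B$. Then $Z=Y/Q$ satisfies $Z=AZ^{(p)}$, where $A=Q^{p-2}B$. For a row $u$ of polynomials we have $\lambda_{p,a}(uZ)=\lambda_{p,a}(uA)Z$. So for large $D$, the space $\{uZ\colon \deg u\le D\}$ contains $f$ and is stable under $\lambda_{q,a}$ for all $q$ and all $a\in D_q$. Passing to $a\in D_q-D_q$ only introduces factors $x^b$ with $b\in\{0,1\}^n$.
\end{proof}

We also need a form of Liouville's inequality.

\begin{lemma}\label{lem:liouville}
Let $W$ be a finite-dimensional $k$-vector space of algebraic power series. There is a constant $C$ such that $\ord\Delta\le Cs$ whenever $\Delta$ is a nonzero linear combination of products of $s$ elements of $W$.
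\end{lemma}

\begin{proof}
Choose a finite Galois extension $E$ of $K$ containing $W$, and a nonzero polynomial $Q$ such that $QW$ is integral over $k[x]$. Then $u=Q^s\Delta$ is integral over $k[x]$, so it divides the nonzero polynomial $\Nm_{E/K}(u)$ in $k[[x]]$. Extend the valuation $-\deg$ from $K$ to $E$. Every conjugate of $u$ has valuation at least $-C's$, where $C'$ depends only on $QW$. Hence $\ord\Delta\le\deg\Nm_{E/K}(u)\le[E:K]C's$.
\end{proof}

\subsection{Algebraic preliminaries}

The class of finite separable extensions of $K$ that are unramified over the torus is closed under subextensions, conjugates and composita. It contains $k(x_1^{1/e},\ldots,x_n^{1/e})$ when $p\nmid e$. We shall also use the following fact \cite[Exp.~I, \S9]{SGA}: since $R$ is normal, a domain that contains $R$ and is finite and unramified over $R$ is \'etale over $R$.

\begin{notation}\label{not}
We use the following notation:
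\begin{enumerate}[(1)]
\item we fix compatible roots of the variables, and let $R_1\subset K_1$ be the $k$-span of the monomials $x^a$ with $a\in\Z_{(p)}^n$;
\item $\cP$ is the set of elements of $\Ks$ satisfying (i), and $\cU$ is the set of those satisfying (i) and (ii); both are Galois extensions of $K$ containing $K_1$;
\item given $f\in\Ks$, we choose $K_0=k(x_1^{1/e},\ldots,x_n^{1/e})$, with $p\nmid e$, containing the intersection of $K_1$ with the Galois closure of $K(f)/K$;
\item $L$ is the compositum of $K_0$ with that Galois closure, so that $L/K$ is finite Galois and $L\cap K_1=K_0$;
\item $R_0=k[x_1^{\pm1/e},\ldots,x_n^{\pm1/e}]$ and $\Gamma=\Gal(L/K_0)=\Gal(LK_1/K_1)$.
\end{enumerate}
\end{notation}

Thus $f\in\cP$ if and only if $\Gamma$ is a $p$-group. The two possibilities for $\Gamma$ will be used in the following form.

\begin{remark}\label{rem:group}
If $\Gamma$ is a $p$-group, then $L$ is obtained from any intermediate field of $L/K_0$ by successively adjoining roots of equations $z^p-z=r$, with $r$ in the preceding field. If $\Gamma$ is not a $p$-group, then there are a representation $\rho\colon\Gamma\to\GL_r(\Fp)$, with $r\ge1$ and no nonzero invariant vector, and a matrix $M\in\GL_r(L)$ such that
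\begin{equation}\label{eq:M}
\gamma(M)=M\rho(\gamma)\qquad\text{for all }\gamma\in\Gamma.
\end{equation}
\end{remark}

\begin{proof}
The first statement follows from Artin--Schreier theory, because a nontrivial $p$-group has a quotient of order $p$. For the second, note that if every simple $\Fp[\Gamma]$-module were trivial, the regular representation would be unipotent and $\Gamma$ would be a $p$-group. So we may take $\rho$ irreducible and nontrivial. The matrix $M$ exists by Hilbert's Theorem 90 for $\GL_r$ \cite[Ch.~X, \S1]{Se}.
\end{proof}

\section{Weights}\label{sec:weights}

The decomposition $\Ks=\bigoplus_a x^a(\Ks)^q$ is a grading by $(\Z/q\Z)^n$. The \emph{component} of $f$ in the class $a$ is $x^a\lambda_{q,a}(f)^q$. The following quantities are our substitutes for $\pi_F$ and $\sigma_F$.

\begin{definition}
For an element, vector or matrix $f$ over $\Ks$, the \emph{weight} $w_q(f)$ is the number of $a\in D_q$ with $\lambda_{q,a}(f)\ne0$. For $f\in\Ks$ we put
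\[
\mu_q(f)=\min\{w_q(h)+w_q(hf)\colon h\in\Ks,\ h\ne0\}.
\]
\end{definition}

The following properties come directly from the grading, and we often use them without comment. The weight is Galois invariant and at most $q^n$, and
\[
w_q(f+g)\le w_q(f)+w_q(g),\qquad w_q(fg)\le w_q(f)w_q(g),\qquad w_q(f^p)\le w_q(f).
\]
Multiplication by a scalar of weight one does not change the weight. Monomials in $R_1$ have weight one, so the weight of an element of $R_1$ is at most its number of terms. Finally,
\begin{equation}\label{eq:tree}
w_{qq'}(f)=\sum_{a\in D_q}w_{q'}(\lambda_{q,a}(f)),
\end{equation}
and in particular $w_q(f)\le w_{pq}(f)\le p^nw_q(f)$.

\begin{remark}\label{rem:mu}
The minimum defining $\mu_q(f)$ is attained with $h\in K(f)$. The function $\mu_q$ is invariant under Galois conjugation and inversion, and
\begin{equation}\label{eq:mu}
\mu_q(f\pm g)\le\mu_q(f)\mu_q(g),\qquad \mu_q(fg)\le\mu_q(f)\mu_q(g).
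\end{equation}
If $f\ne0$ and $L$ is as in Notation \ref{not}, then for each $g\in L$ there is a constant $C$ with $\mu_q(g)\le\mu_q(f)^C$ for all $q$.
\end{remark}

\begin{proof}
By \eqref{eq:prod}, confining $h$ and $hf$ to given sets of classes imposes linear equations on the $\lambda_{q,b}(h)$ with coefficients in $K(f)$. This gives the first claim. The invariance is clear, and \eqref{eq:mu} follows by multiplying denominators. For the last claim, $g$ is obtained by field operations from conjugates of $f$ and elements of $R_1$, and $\mu_q(f)\ge2$.
\end{proof}

We can now state the general form of our results.

\begin{theorem}\label{thm:main2}
Let $f\in\Ks$ be nonzero. Then, as $q\to\infty$, the following hold:
\begin{enumerate}
\item[(a)] if $f\in\cU$ and $f$ is integral over $R$, then $w_q(f)\asymp(\log q)^\beta$, with $\beta$ defined as in Theorem~\ref{thm:sparse}; for every other $f$ we have $\log w_q(f)\asymp\log q$;
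\item[(b)] if $f\in\cP\setminus\cU$, then $\log\mu_q(f)\asymp\sqrt{\log q}$;
\item[(c)] if $f\notin\cP$, then $\log\mu_q(f)\asymp\log q$.
\end{enumerate}
\end{theorem}

To return to power series, we show that a good sparse approximate relation forces an exact relation of small weight.

\begin{lemma}\label{lem:transfer}
Let $F_1,\ldots,F_r$ be algebraic power series. There is a constant $C$ with the following property. Let $H_1,\ldots,H_r$ be polynomials, not all zero, with $s$ terms in total, and suppose that
\[
\ord\Bigl(\sum_iH_iF_i\Bigr)\ge N+\min_i\ord H_i .
\]
If $q\le N/(Cs)$, then there are $h_1,\ldots,h_r\in K(F_1,\ldots,F_r)$, not all zero, with $\sum_ih_iF_i=0$ and $w_q(h_i)\le|H_i|$ for all $i$.
\end{lemma}

\begin{proof}
Put $o=\min_i\ord H_i$ and $E=\sum_iH_iF_i$. Let $B$ be the set of pairs $(i,b)$ with $b\in D_q$ and $\lambda_{q,b}(H_i)\ne0$, so that $\#B\le s$. By \eqref{eq:prod},
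\[
\sum_{(i,b)\in B}\lambda_{q,a-b}(F_i)\,\lambda_{q,b}(H_i)=\lambda_{q,a}(E)\qquad(a\in D_q).
\]
Each right side has order at least $(N+o)/q-n$, while some $\lambda_{q,b}(H_i)$ has order at most $o/q$. By Cramer's rule, every minor of size $\#B$ of the matrix $(\lambda_{q,a-b}(F_i))$ has order at least $N/q-n\ge Cs-n$. By Lemmas \ref{lem:finite} and \ref{lem:liouville}, all these minors vanish if $C$ is large enough. The matrix therefore has a nonzero kernel vector $(u_{i,b})$ over $K(F_1,\ldots,F_r)$, and we take $h_i=\sum_bx^bu_{i,b}^q$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $F$ be an algebraic power series. Then the following hold:
\begin{enumerate}
\item[(a)] there is a constant $C$ with $\pi_F(q)\le w_q(F)\le\pi_F(Cq)$ for all $q$;
\item[(b)] if $H\ne0$ is a polynomial and $q\ge N+\ord H$, then $\sigma_F(N)\le|H|+w_q(HF)$;
\item[(c)] if $N$ is large and $q\le N^{1/3}$, then $\sigma_F(N)\ge\min(N^{1/2},\mu_q(F))$.
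\end{enumerate}
\end{lemma}

\begin{proof}
Distinct monomials of degree less than $q$ lie in distinct classes. This gives the first inequality in (a), and also (b) on taking for $G$ a truncation of $HF$. By Lemmas \ref{lem:finite} and \ref{lem:liouville}, the nonzero series $\lambda_{q,a}(F)$ with $a\in D_q$ have bounded order. So each class that meets the support of $F$ does so in degree $O(q)$, which completes (a). Part (c) follows from Lemma \ref{lem:transfer} applied to $F$ and $-1$.
\end{proof}

We end this section with two elementary lower bounds for weights.

\begin{lemma}\label{lem:log}
Adopt Notation \ref{not}. Let $W\subset L$ be a finite-dimensional $k$-vector space that is stable under all $\lambda_{q,a}$ with $a\in D_q$. There is $c>0$ such that $w_q(g)\ge c\log q$ for all $q$ and all $g\in W\setminus K_0$. In particular, an element of $L$ of bounded weight lies in $K_0$.
\end{lemma}

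\begin{proof}
We claim that if $q_1$ is large, then every $g\in W$ with $w_{q_1}(g)=1$ lies in $K_0$. Write $g=x^au^{q_1}$, let $\Nm$ be the norm from $L$ to $K$, and let $d=[L:K]$. For $\delta\in\Gal(L/K)$ we have $\delta g/g=(\delta u/u)^{q_1}$. So the coefficients of the characteristic polynomial $\Nm(Xg-\delta g)/\Nm(g)$ are $q_1$-th powers in $K$. Their numerators and denominators have degrees bounded in terms of $W$. Hence they are constant when $q_1$ is large, and $\delta g/g\in k$. In the same way $\Nm(g)=x^{da}\Nm(u)^{q_1}$ has bounded degree, so it is a constant times a monomial. Therefore $g^d$ is a constant times a monomial. Since $g$ is separable over $K$, it lies in $K_1\cap L=K_0$, as claimed.

Now let $g\in W\setminus K_0$. For each $q$, some $\lambda_{q,a}(g)$ with $a\in D_q$ lies in $W\setminus K_0$. By the claim and \eqref{eq:tree}, $w_{qq_1}(g)\ge w_q(g)+1$, and the bound follows. The last statement follows from Lemma \ref{lem:finite}.
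\end{proof}

\begin{lemma}\label{lem:rational}
If $f\in K\setminus R$, then $w_q(f)\gg q$.
\end{lemma}

\begin{proof}
Write $f=G/H$ with polynomials of degree at most $D$, and suppose that $Dw_q(f)<q-D$. For each $i$ we can then choose $c_i\in(D-q,0]$ such that no nonzero component of $f$ has its $i$-th coordinate congruent to one of $c_i-1,\ldots,c_i-D$. Represent classes by the points of the box $\prod_i[c_i,c_i+q)$. Let $f_a$ be the component of $f$ at the point $a$, and put $\varphi(z)=\sum_af_az^a\in K[z_1^{\pm1},\ldots,z_n^{\pm1}]$.

All exponents of $z$ in $H(xz)\varphi(z)$ and in $G(xz)$ lie in the box. Comparing components in $Hf=G$ therefore gives $H(xz)\varphi(z)=G(xz)$. So $H(z)$ divides $G(z)$ among Laurent polynomials over $K$, and hence over $k$. This contradicts $f\notin R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(d)$}\label{sec:d}

In this section we adopt Notation \ref{not} and assume that $\Gamma$ is not a $p$-group. We fix $\rho$ as in Remark~\ref{rem:group}. We first show that a matrix satisfying \eqref{eq:M} spreads a vector of weight one over many classes, uniformly in the vector.

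\begin{lemma}\label{lem:spread}
Let $M\in\GL_r(L)$ satisfy \eqref{eq:M}. For every integer $T\ge1$ there is $q$ such that $w_q(Mv^{(q)})>T$ for all nonzero $v\in L^r$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $T$. Let $M_{q,a}$ be the component of $M$ in the class $a$. For a $T$-tuple $S$ of points of $\Z_p^n$, put
\[
E_q(S)=\{c\in L^r\colon M_{q,a}\,c=0\text{ for every class $a$ modulo $q$ not represented in }S\}.
\]
Each $M_{q,a}$ is the sum of the $M_{pq,a'}$ with $a'\equiv a \pmod q$, so $E_{pq}(S)\subseteq E_q(S)$. The sets $\{S\colon E_q(S)\ne0\}$ are thus nested and closed. They are nonempty by assumption, since the components of $Mv^{(q)}$ are the vectors $M_{q,a}v^{(q)}$. By compactness, some $S$ has $E_q(S)\ne0$ for all $q$. For large $q$ these spaces all equal one nonzero space $E$.

After dividing each equation by $x^a$, we see that $E_q(S)$ is defined by linear equations over $L^q$. So the reduced echelon basis of $E$ has its entries in $\bigcap_qL^q=k$. Let $c\in k^r$ be a vector of this basis. Then $w_q(Mc)\le T$ for all $q$, and Lemma \ref{lem:log} gives $Mc\in K_0^r$. By \eqref{eq:M}, $\rho(\gamma)c=c$ for all $\gamma\in\Gamma$. This is impossible, because $\rho$ has no nonzero invariant vector over $\Fp$ and hence none over $k$.
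\end{proof}

We now prove the uncertainty principle. Over each block of digits, either $h$ splits into many classes and we keep a light one, or $h$ fails to split for a long time and Lemma \ref{lem:spread} forces $Mh$ to split instead.

\begin{proposition}\label{prop:unc}
Let $M\in\GL_r(L)$ satisfy \eqref{eq:M}. There is $c>0$ such that
\[
w_q(h)\,w_q(Mh)\ge\tfrac12\,q^c
\]
for all $q$ and all nonzero $h\in L^r$.
\end{proposition}

\begin{proof}
Let $\nu(q)$ be the minimum of $w_q(h)w_q(Mh)$ over nonzero $h\in L^r$. It is nondecreasing in $q$, and $\nu(1)=1$. It suffices to find $q_0>1$ such that $\nu(q_0q)\ge2\nu(q)$ for all $q$.

We begin by choosing constants. Since $\rho$ has entries in $\Fp$, the matrices $M\lambda_{q,a}(M^{-1})$ are $\Gamma$-invariant, and so have entries in $K_0$. The same holds for $\lambda_{q,a}(QM)M^{-1}$, for any $Q\in K$. By Lemma \ref{lem:finite} we can choose nonzero polynomials, first $Q$ and then $Q'$, such that all the matrices
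\[
V_{q,a}=QM\,\lambda_{q,a}(M^{-1}),\qquad U_{q,a}=Q'\,\lambda_{q,a}(QM)\,M^{-1}\qquad(a\in D_q-D_q)
\]
have entries in a finite-dimensional subspace of $R_0$ that does not depend on $q$. Let $C$ be the total number of monomials occurring in these matrices and in $Q$ and $Q'$. Put
\[
B=2C^2,\qquad T=2rC^{2r+1}.
\]
Let $q_1$ be given by Lemma \ref{lem:spread} for the matrix $QM$ and the integer $T$, and put $q_0=q_1^B$.

Fix $q$ and a nonzero $h\in L^r$. Put $g=Mh$, $X=w_{q_0q}(h)$ and $Y=w_{q_0q}(g)$. We must show that $\nu(q)\le XY/2$. For any factorization $q_0q=q'q''$ and any $a\in D_{q'}$, applying \eqref{eq:prod} to $h=M^{-1}g$ gives
\[
QM\lambda_{q',a}(h)=\sum_{b\in D_{q'}}V_{q',a-b}\,\lambda_{q',b}(g).
\]
By \eqref{eq:tree}, it follows that
\begin{equation}\label{eq:descent}
w_{q''}\bigl(QM\lambda_{q',a}(h)\bigr)\le CY.
\end{equation}

\emph{Case 1: $w_{q_0}(h)\ge B$.} By \eqref{eq:tree} there is $a\in D_{q_0}$ with $0<w_q(\lambda_{q_0,a}(h))\le X/B$. The nonzero vector $h'=Q\lambda_{q_0,a}(h)$ has $w_q(h')\le CX/B$, and $w_q(Mh')\le CY$ by \eqref{eq:descent}. Hence $\nu(q)\le C^2XY/B=XY/2$.

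\emph{Case 2: $w_{q_0}(h)<B$.} The positive integers $w_{q_1^i}(h)$, for $0\le i\le B$, are nondecreasing. So $w_{q_1^i}(h)=w_{q_1^{i+1}}(h)$ for some $i<B$. Choose $a\in D_{q_1^i}$ with $\lambda_{q_1^i,a}(h)\ne0$. By \eqref{eq:tree}, this vector has weight one at level $q_1$, and so equals $x^bv^{(q_1)}$ for some $b\in D_{q_1}$ and some nonzero $v\in L^r$. Write $q_0q=q_1^{i+1}q'$, so that $q'\ge q$, and put $g'=QMv^{(q_1)}$. By \eqref{eq:tree} and \eqref{eq:descent},
\[
w_{q'}(v)\le X,\qquad \sum_{a'\in D_{q_1}}w_{q'}(\lambda_{q_1,a'}(g'))=w_{q_1q'}(g')\le CY.
\]
Discard the $T$ indices $a'$ that contribute most to this sum. Each remaining index satisfies
\[
w_{q'}(\lambda_{q_1,a'}(g'))\le CY/T\qquad\text{and}\qquad U_{q_1,a'}\,Mv=Q'\lambda_{q_1,a'}(g').
\]
By the choice of $q_1$, the matrices $\lambda_{q_1,a'}(QM)$ with $a'$ among the remaining indices have no common nonzero kernel vector. The same is then true of the matrices $U_{q_1,a'}$. So we may select $r$ of their rows to form an invertible matrix $U$. The vector $y=UMv$ then has $w_{q'}(y)\le rC^2Y/T$.

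Put $h'=\det(U)v$, so that $h'\ne0$ and $Mh'=\adj(U)y$. At most $C^r$ monomials occur in $\det(U)$, and at most $C^{r-1}$ occur in $\adj(U)$. Therefore
\[
\nu(q)\le\nu(q')\le C^rX\cdot C^{r-1}\cdot rC^2Y/T=XY/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} (c) and Theorem \ref{thm:main} (d)]
Let $f\notin\cP$, and take $M$ as in Remark \ref{rem:group}. For each entry $M_{i1}$ of the first column, choose $h_i\in L$ attaining $\mu_q(M_{i1})$. Apply Proposition \ref{prop:unc} to the vector with first coordinate $h_1\cdots h_r$ and all other coordinates zero. This gives
\[
\tfrac12q^c\le r\prod_{i=1}^r\mu_q(M_{i1})^2.
\]
By Remark \ref{rem:mu}, the right side is bounded by a fixed power of $\mu_q(f)$. Since also $\mu_q(f)\le q^n+1$, we obtain $\log\mu_q(f)\asymp\log q$.

Now let $f=F$ be a power series. Lemma \ref{lem:compare} (c), with $q$ as large as allowed, gives $\log\sigma_F(N)\gg\log N$. Truncating $F$ gives $\sigma_F(N)\le N^n+1$.
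\end{proof}

\section{Proof of Theorem \ref{thm:sparse} and Theorem \ref{thm:main} $(b)$}\label{sec:b}

We first show that small weight forces all three conditions.

\begin{lemma}\label{lem:necessary}
Let $f\in\Ks$, and suppose that $w_q(f)\le q^{o(1)}$ as $q$ runs through some infinite set $\mathcal Q$. Then $f\in\cU$ and $f$ is integral over $R$.
\end{lemma}

\begin{proof}
Since $\mu_q(f)\le1+w_q(f)$, Theorem \ref{thm:main2} (c) gives $f\in\cP$. Adopt Notation \ref{not}, and let $A$ be the set of $g\in L$ with $w_q(g)\le q^{o(1)}$ along $\mathcal Q$. It is a ring containing $R$ and $f$, and it is stable under $\Gal(L/K)$. By Lemma \ref{lem:rational}, $A\cap K=R$. So the characteristic polynomial of each element of $A$ has coefficients in $R$. Thus $A$ is integral over $R$, and hence finite over $R$.

For $a\in D_p$ we have $w_q(\lambda_{p,a}(g))\le w_{pq}(g)\le p^nw_q(g)$, so $A$ is stable under $\lambda_{p,a}$. Hence $A=\sum_{a\in D_p}x^aA^p$, and so $\Omega_{A/R}=0$. Therefore $A$ is unramified, and thus \'etale, over $R$. In particular $A$ is normal, so it is the integral closure of $R$ in its fraction field. That field contains $f$, so $f$ satisfies (ii).
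\end{proof}

Next we find the order of growth when the three conditions hold.

\begin{lemma}\label{lem:exact}
Let $f\in\cU$ be nonzero and integral over $R$. Then $w_q(f)\asymp(\log q)^\beta$.
\end{lemma}

\begin{proof}
Adopt Notation \ref{not}, and let $I$ be the augmentation ideal of $\Fp[\Gamma]$. It is nilpotent, since $\Gamma$ is a $p$-group, and $\beta$ is the largest integer with $I^\beta f\ne0$. Let $\mathcal O$ be the integral closure of $R$ in $L$, and put
\[
\mathcal O_j=\{g\in\mathcal O\colon I^{j+1}g=0\}.
\]
Thus $\mathcal O_0=R_0$ and $f\in\mathcal O_\beta$. We show by induction on $j$ that $w_q(g)\ll(\log q)^j$ for each $g\in\mathcal O_j$. The case $j=0$ is clear.

Since $\mathcal O$ is \'etale over $R_0$, it contains an element $\theta$ of trace one. It follows that $\mathcal O$ is an injective $\Fp[\Gamma]$-module. Indeed, if $\psi$ is any $\Fp$-linear extension of a $\Gamma$-equivariant map into $\mathcal O$, then $u\mapsto\sum_\gamma\gamma(\theta\psi(\gamma^{-1}u))$ is an equivariant extension.

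Let $j\ge1$, and let $\phi_1,\phi_2,\ldots$ be a basis of the linear forms on $I^j/I^{j+1}$. Extending $\phi_i\colon I^j\to\Fp\subset\mathcal O$ equivariantly to $\Fp[\Gamma]$, we obtain $y_i\in\mathcal O$ with $uy_i=\phi_i(u)$ for all $u\in I^j$. Then $r_i=y_i^p-y_i$ lies in $\mathcal O_{j-1}$. For $q=p^m$ we have
\[
y_i=y_i^q-\sum_{0\le l<m}r_i^{p^l},
\]
so $w_q(y_i)\le1+mw_q(r_i)\ll(\log q)^j$. If $g\in\mathcal O_j$, then $u\mapsto ug$ is a linear map $I^j/I^{j+1}\to\mathcal O^\Gamma=R_0$, and so equals $\sum_ic_i\phi_i$ with $c_i\in R_0$. Then $g-\sum_ic_iy_i\in\mathcal O_{j-1}$, which completes the induction.

For the lower bound, Lemma \ref{lem:finite} provides a finite-dimensional space $W\subset L$ that contains $f$ and is stable under $\Gamma$ and under all $\lambda_{q,a}$ with $a\in D_q$. Let $g\in W$ and $\gamma\in\Gamma$. Whenever $\lambda_{q,a}((\gamma-1)g)\ne0$, the element $\lambda_{q,a}(g)$ is not in $K_0$. By \eqref{eq:tree} and Lemma \ref{lem:log},
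\[
w_{q^2}(g)\ge c\,(\log q)\,w_q((\gamma-1)g).
\]
Applying this $\beta$ times gives $w_{q^{2^\beta}}(f)\gg(\log q)^\beta$. Since $w_q(f)$ is nondecreasing in $q$, we conclude that $w_q(f)\gg(\log q)^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} (a) and Theorem \ref{thm:sparse}]
The first combines Lemmas \ref{lem:necessary} and \ref{lem:exact}. The second follows from it by Lemma \ref{lem:compare} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (b)]
Choose a nonzero polynomial $Q$ such that $QF$ is integral over $R$. Lemma \ref{lem:exact} and Lemma \ref{lem:compare} (b), applied with $H=Q$, give $\sigma_F(N)\ll(\log N)^\beta$.

For the lower bound, let $P(X,Y)$ be the homogenized minimal polynomial of $F$. It has degree $d\ge2$, and we take its coefficients to be polynomials of degree at most $D$. Suppose that $\ord(F-G/H)\ge N$ and put $o=\ord H$, so that $\ord G\ge o$. For $1\le j\le N$, let $G_j$ and $H_j$ consist of the terms of $G$ and $H$ of degree less than $o+j$. Then $\ord(G_j-FH_j)\ge o+j$.

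The form $X-FY$ divides $P$ over $k[[x]]$, so $P(G_j,H_j)$ has order at least $do+j$. This polynomial is nonzero, because $H_j\neq 0$ and $P$ is irreducible of degree at least two. Its degree is at most $D+d\max(\deg G_j,\deg H_j)$. So $G$ or $H$ has a term with degree in the interval $[o+(j-D)/d,\,o+j)$. Letting $j$ run through the powers of $2d$ between $2D$ and $N$, we obtain $\gg\log N$ disjoint intervals. Hence $|G|+|H|\gg\log N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} $(c)$}\label{sec:c}

Solving Artin--Schreier equations creates poles at every scale $p^i$. To obtain the upper bound, we use a denominator that has one factor at each of the scales $p^{j^2}$. This balances the number of factors against the cost of passing from one such scale to the next.

\begin{lemma}\label{lem:upper}
Let $f\in\cP$. There are a nonzero polynomial $Q$, an integer $l\ge0$ and a constant $C$ such that, with
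\[
H_u=\prod_{j=0}^uQ^{p^{j^2}},\qquad q(u)=p^{(u+1)^2},
\]
we have $|H_u^l|+w_{q(u)}(H_u^lf)\le C^u$ for all $u\ge1$. If $n=1$, we may take $Q(0)=1$.
\end{lemma}

\begin{proof}
Adopt Notation \ref{not}. By Remark \ref{rem:group} we can write $L=K_0(z_1,\ldots,z_d)$ and choose $Q$ such that
\[
z_i^p-z_i\in R_0[Q^{-1},z_1,\ldots,z_{i-1}]\quad\text{for all }i,\qquad f\in R_0[Q^{-1},z_1,\ldots,z_d].
\]
When $n=1$, we divide $Q$ by its lowest term, which is a unit of $R_0$. Note that $|H_u|\le|Q|^{u+1}$.

Let $A$ be the set of $g\in L$ for which there are $l$ and $C$ with
\[
w_{q(u)}(H_u^l\,g^{p^i})\le C^u\qquad\text{for all }u\ge1\text{ and }i\ge0.
\]
It is a ring containing $R_0$. It suffices to prove that $Q^{-1}\in A$, and that $z\in A$ whenever $z\in L$ and $z^p-z\in A$.

For the first statement we take $l=1$. If $i\ge(u+1)^2$, then $Q^{-p^i}$ is a $q(u)$-th power and does not affect the weight. Otherwise let $j\le u+1$ be least with $j^2\ge i$, so that $j^2-i\le2u+1$. Since $H_{u+1}/H_u$ is a $q(u)$-th power, $H_uQ^{-p^i}$ has the same weight as
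\[
H_{u+1}Q^{-p^i}=\bigl(Q^{p^{j^2-i}-1}\bigr)^{p^i}\prod_{\substack{0\le j'\le u+1\\ j'\ne j}}Q^{p^{j'^2}}.
\]
This is a polynomial with at most $(1+p^{2u+1}\deg Q)^n|Q|^{u+1}$ terms, as required.

For the second statement, put $g=z^p-z$. Then
\[
z^{p^i}=(z^{p^i})^{q(u)}-\sum_{0\le j<(u+1)^2}g^{p^{i+j}}.
\]
If $l$ and $C$ are as in the definition of $A$ for $g$, then $w_{q(u)}(H_u^lz^{p^i})\le|H_u^l|+(u+1)^2C^u$. Hence $z\in A$.
\end{proof}

For the lower bound, we find a long stretch of digits over which part of the denominator does not split. Over that stretch the denominator can be ignored, and Theorem \ref{thm:main2} (a) applies.

\begin{lemma}\label{lem:lower}
If $f\in\cP\setminus\cU$, then $\log\mu_q(f)\gg\sqrt{\log q}$.
\end{lemma}

\begin{proof}
Adopt Notation \ref{not} and put $L'=L\cap\cU$, so that $K_0\subseteq L'\subsetneq L$. By Remark \ref{rem:group} there is $y\in L\setminus L'$ with $y^p-y\in L'$. By Remark \ref{rem:mu}, it is enough to prove the bound for $y$.

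For every $q$ we have $y-y^q\in L'$. Hence, for $a\in D_q-D_q$,
\[
\lambda_{q,a}(y)=\delta_{a,0}\,y+r_{q,a},\qquad\text{where } r_{q,a}=\lambda_{q,a}(y-y^q)\in L'.
\]
By Lemma \ref{lem:finite}, the $r_{q,a}$ span a finite-dimensional space. Choose a nonzero polynomial $Q$ such that all $Qr_{q,a}$ are integral over $R$. We apply Theorem \ref{thm:main2} (a) to a basis of their span, and to $Qy\notin\cU$. This gives constants $C$ and $c>0$ such that, for all large $\ell$ and all $q$ and $a$ as above,
\begin{equation}\label{eq:two}
w_{p^\ell}(Qr_{q,a})\le\ell^C,\qquad w_{p^\ell}(Qy)\ge p^{c\ell}.
\end{equation}

Now let $q=p^m$, and let $h$ attain $s=\mu_q(y)\ge2$. Put $B=\lfloor\log_2s\rfloor+1$ and $\ell=\lfloor m/B\rfloor$. We claim that there are $q'=p^{j\ell}$, with $0\le j<B$, and $a\in D_{q'}$ such that $w_{p^\ell}(\lambda_{q',a}(h))=1$. If not, \eqref{eq:tree} shows that the weight of $h$ at least doubles from each level $p^{j\ell}$ to the next. Then $w_q(h)\ge2^B>s$, which is false.

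For this $q'$ and $a$, Equation \eqref{eq:prod} gives
\[
Qy\,\lambda_{q',a}(h)=Q\lambda_{q',a}(hy)-\sum_{b\in D_{q'}}Qr_{q',a-b}\,\lambda_{q',b}(h).
\]
At level $p^\ell$, the left side has the same weight as $Qy$. Since $q'p^\ell\le q$, Equations \eqref{eq:tree} and \eqref{eq:two} show that, when $\ell$ is large,
\[
p^{c\ell}\le(|Q|+\ell^C)\,s.
\]
In all cases, therefore, $\ell\ll\log s$. Hence $m<B(\ell+1)\ll(\log s)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} (b) and Theorem \ref{thm:main} (c)]
Since $\mu_q(f)$ is nondecreasing in $q$, Lemmas \ref{lem:upper} and \ref{lem:lower} give Theorem \ref{thm:main2} (b). For a power series $F$, the lower bound for $\sigma_F$ follows from Lemma \ref{lem:compare} (c).

For the upper bound, let $u$ be least with $p^{u^2}\ge N$, and take $H=H_u^l$ as in Lemma \ref{lem:upper}. Then $N+\ord H\ll p^{u^2}$, so $N+\ord H\le q(u)$ when $N$ is large. Lemma \ref{lem:compare} (b) gives $\sigma_F(N)\le C^u=\exp(O(\sqrt{\log N}))$.
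\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quot}]
If $F=G/H$ and $o=\ord H$, then truncating $G$ and $H$ gives
\[
\sigma_F(N)\le\pi_G(N+o)+\pi_H(N+o).
\]
So the conditions are necessary, by Theorem \ref{thm:main} (c) and (d).

Suppose that $F$ satisfies (i). Take $Q$ and $l$ as in Lemma \ref{lem:upper} with $Q(0)=1$, and put $H=\prod_{j\ge0}Q^{lp^{j^2}}$ and $G=HF$. Then $H\equiv H_u^l$ modulo $t^{q(u)}$. By Lemma \ref{lem:compare} (a), $\pi_G(q(u))+\pi_H(q(u))\le C^u$ for all $u\ge1$, which proves (a). If $F$ also satisfies (ii), take a nonzero polynomial $H$ with $HF$ integral over $R$, and apply Theorem \ref{thm:sparse}. This proves (b).
\end{proof}

\section{Linear forms}\label{sec:forms}

The lower bounds extend to linear forms in several algebraic series. They then bound the order of vanishing of such a form in terms of its number of terms alone, with no dependence on degrees.

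\begin{theorem}\label{thm:forms}
Let $F_1,\ldots,F_r\in k[[x]]$ be algebraic over $K$. There is a constant $C$ such that, for all polynomials $H_1,\ldots,H_r$, not all zero and with $s$ terms in total,
\[
\ord\Bigl(\sum_iH_iF_i\Bigr)-\min_i\ord H_i\le
\begin{cases}
Cs^C&\text{if the $F_i$ are linearly independent over }\cP,\\
Cs^{C\log s}&\text{if the $F_i$ are linearly independent over }\cU.
\end{cases}
\]
\end{theorem}

\begin{proof}
In the first case put $\mathcal F=\cP$ and $\Phi(q)=\log q$. In the second put $\mathcal F=\cU$ and $\Phi(q)=\sqrt{\log q}$. Let $E$ be a finite Galois extension of $K$ containing the $F_i$. We claim that there is $c>0$ such that, for all large $q$, every nontrivial relation $\sum_ih_iF_i=0$ with $h_i\in E$ satisfies
\[
\log\sum_iw_q(h_i)\ge c\,\Phi(q).
\]

Suppose not. Then there are powers $q_j\to\infty$ of $p$ and nontrivial relations $(h_{ij})_i$ with $\log\sum_iw_{q_j}(h_{ij})=o(\Phi(q_j))$. Let $E^*$ be the ultrapower of $E$ with respect to a nonprincipal ultrafilter on the indices $j$. Let $\mathcal T\subset E^*$ consist of the classes of sequences $(f_j)$ for which $\log\mu_{q_j}(f_j)/\Phi(q_j)$ tends to zero along the ultrafilter. By Remark \ref{rem:mu}, $\mathcal T$ is a field containing $K$. By Theorem \ref{thm:main2}, $E\cap\mathcal T\subseteq\mathcal F$.

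Since $E/K$ is Galois, $E$ and $\mathcal T$ are linearly disjoint over $E\cap\mathcal T$. The $h_{ij}$ give a nontrivial linear relation among the $F_i$ over $\mathcal T$, so there is one over $\mathcal F$. This contradiction proves the claim.

Let $N$ be the left side of the inequality in the theorem, and let $C_0$ be the constant in Lemma \ref{lem:transfer}. If $N<C_0s$ there is nothing to prove. Otherwise let $q$ be the largest power of $p$ with $q\le N/(C_0s)$. By Lemma \ref{lem:transfer} and the claim, either $q$ is bounded or $\Phi(q)\le c^{-1}\log s$. Since $N<pC_0sq$, the theorem follows.
\end{proof}

\end{document}
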